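# The Computational Cost of Quantile Regression in High-Dimensional Sparse Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sparse quantile regression with $n$ observations, $p$ bounded and well-conditioned regressors, at most $s$ non-zero coefficients, and errors that need not have moments. The theory of $\ell_1$-penalized quantile regression ($\ell_1$-QR) requires $s^2\log p\lesssim n$ in this setting. We determine what happens beyond that range. First, we show that $\ell_1$-QR can fail at every penalty level once $s>8\sqrt n$. Second, we construct an estimator that attains the near-oracle rate $\sqrt{s\log(p\vee n)/n}$, uniformly over quantile indices, for $s$ up to $n/\log^3(p\vee n)$. It runs in time $\exp\{\tilde O(1+s^2/n)\}$. Third, for symmetric errors with tail index $\alpha\le2$, we show that time $\exp\{\tilde O(N)\}$ suffices for error $\sqrt{s/n}\,(1+s^2/(nN))^{1/\alpha-1/2}$, up to logarithms. Fourth, we prove matching lower bounds for low-degree tests at every $N$, and for statistical query algorithms with polynomially many queries. The latter hold even for a known bounded orthonormal design. With i.i.d. Cauchy errors, consistent estimation is thus possible for $s$ almost as large as $n$, but the threshold for efficient query algorithms is $s\approx n^{2/3}$.

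## 1. Introduction

Quantile regression [17] describes the conditional distribution of a response without requiring any moments of it. Belloni and Chernozhukov [2] brought this robustness to high-dimensional sparse models. They proved that $\ell_1$-QR, a linear program, converges at the near-oracle rate $\sqrt{s\log(p\vee n)/n}$, uniformly over a compact set of quantile indices.

Their theorem carries the growth restriction
$$s\log(p\vee n)\lesssim q^2n. \tag{1.1}$$
Here $q$ is their restricted nonlinear impact coefficient. Up to constants, it is the infimum of $(\mathrm E|x'\delta|^2)^{3/2}/\mathrm E|x'\delta|^3$ over approximately sparse $\delta$. For normal regressors $q$ is bounded away from zero. Later analyses that let $s$ grow almost linearly in $n$, such as [1, 24], assume sub-Gaussian projections, which has the same effect.

For regressors that are only bounded and well conditioned, $q$ can be of order $s^{-1/2}$. Trigonometric series and interactions of binary variables are examples. Then (1.1) becomes $s^2\log(p\vee n)\lesssim n$. Penalized least squares with light-tailed errors faces no such limit in these designs [22]. One would like to know whether the square is due to the proof, to the estimator, or to the problem itself.

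This paper's contribution is to identify (1.1) as a computational threshold and to find the cost of crossing it. First, we show that the restriction is necessary for $\ell_1$-QR, up to a logarithm, however the penalty is chosen. Second, we show that it is not a statistical restriction: a new estimator attains the near-oracle rate with no condition on $q$, in time $\exp\{\tilde O(1+s^2/n)\}$. Third, we obtain a tradeoff among time, accuracy and the tails of the errors. For symmetric errors the gap opens exactly when the tail index falls below two. Fourth, we prove that this tradeoff is optimal, up to logarithms, in two standard restricted models of computation. To our knowledge these results are new.

Known computational barriers in sparse regression come from ill-conditioned designs [6, 16, 26] or adversarial contamination [4]. With outlying responses and normal designs, barriers are known in terms of the contamination fraction [9, 10]. Efficient sparse regression with oblivious outliers is possible for well-spread designs [13], a property that appears hard to certify [7]. Our hard instances have well-conditioned designs and i.i.d. errors with a fixed density. The exponent $s^2/n$ also appears in sparse principal component analysis [12]. We credit borrowed techniques where they are used.

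### 1.1. Notation

We take $n,p\ge3$ and write $L=\log(p\vee n)$. Sample averages are denoted $\mathbb E_n$. We use $\|\cdot\|$ for the Euclidean norm and set $\|\delta\|_{2,n}^2=\mathbb E_n[(x_i'\delta)^2]$. The vector $\delta_T$ agrees with $\delta$ on $T$ and is zero elsewhere. The symbol $\tilde O$ hides powers of $L$.

Constants $c,C>0$ may change from line to line. In the upper bounds they depend only on the constants $a,\kappa,A,\alpha$ of Section 2.4. In the lower bounds they depend only on the error density.

## 2. The Estimator, Its Tuning, and Overview of Rate Results

### 2.1. Basic Setting

We observe i.i.d. pairs $(y_i,x_i)\in\mathbb R\times\mathbb R^p$. For each $u$ in a set $\mathcal U\subset(0,1)$, the conditional $u$-quantile of $y_i$ is $x_i'\beta(u)$. Let $\rho_u(t)=(u-1\{t\le0\})t$. The $\ell_1$-QR estimator minimizes $\mathbb E_n[\rho_u(y_i-x_i'b)]$ plus an $\ell_1$ penalty.

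The difficulty with bounded regressors is that an $s$-sparse function $x'\delta$ can be concentrated on a fraction $1/s$ of the observations. The check loss grows only linearly, so it is worth little to fit such a spike, and the penalty removes it. Our estimator first locates spikes by a search over a few regressors at a time. It then runs a constrained $\ell_1$-penalized fit.

### 2.2. The Localized Estimator

Let $\mathcal V_k(r)$ be the set of averages of $k$ vectors from $\{0,\pm re_1,\dots,\pm re_p\}$, with repetition allowed. Thus $|\mathcal V_k(r)|\le e^{2kL}$. With $K$ the bound on the regressors in D.2 below, set
$$\eta_k(r)=Kr\sqrt{8\log n/k}.$$
Let $\mathcal I_k$ be the family of index sets $\{i:x_i'w>t\}$ with $w\in\mathcal V_k(1)$ and $t\in\mathbb R$.

Fix $u$, a convex criterion $\widehat Q$, a penalty level $\lambda$ and an integer search depth $N\le n$. One *pass* takes a vector $b$ and a radius $r$, sets $\eta=\eta_N(r)$, and performs two steps.

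**Search.** Find $v\in\mathcal V_N(r)$ such that, for all $k\le N$ and $I\in\mathcal I_k$,
$$\begin{aligned}\#\{i\in I:y_i\le x_i'(b+v)+\eta\}&\ge u|I|-2\sqrt{kL|I|},\\ \#\{i\in I:y_i< x_i'(b+v)-\eta\}&\le u|I|+2\sqrt{kL|I|}.\end{aligned}\tag{2.1}$$

**Fit.** Let $b^+$ minimize $\widehat Q(\tilde b)+\lambda\|\tilde b\|_1$ subject to $\|\tilde b\|_1\le2^n$ and
$$\mathbb E_n\Big[\big(|x_i'(\tilde b-b-v)|-9\eta-2\big)_+^2\Big]\le\Delta^2:=C_1K^2r^2L^3/n.\tag{2.2}$$
If either step has no solution, put $b^+=b$.

We start from $b=0$ and $r=2^n\vee C_2s\lambda$. After each pass we replace $(b,r)$ by $(b^+,r/2)$, and we stop when $r<C_2s\lambda$. The final vector is the estimator $\widetilde\beta(u)$.

There are $O(n)$ passes. Each takes $(pn)^{O(N)}$ operations and one convex program of polynomial size. The tests (2.1) are pivotal. They are related to regression depth [21] and to the finite-sample method of [8].

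### 2.3. The Choice of the Penalty Level and the Search Depth

The constants $C_0,C_1,C_2\ge1$ are fixed, in that order, in Lemma 3, Lemma 4 and the proof of Theorem 2. Put $C_3=C_2C_0^2$. We use two tunings.

**(a) Check loss.** Take $\widehat Q(b)=\mathbb E_n[\rho_u(y_i-x_i'b)]$ and
$$\tau=1,\qquad\lambda=C_0K\sqrt{L/n},\qquad N=\lceil C_3K^4s^2L^2/n\rceil .$$

**(b) Huber loss, for $u=1/2$.** Choose any $N\in\{1,\dots,n\}$. Take $\widehat Q(b)=\mathbb E_n[\ell_\tau(y_i-x_i'b)]$, where $\ell_\tau(t)=\int_0^{|t|}(z\wedge\tau)\,dz$, and
$$\tau=2\vee\Big(\frac{C_3K^4s^2L^2}{nN}\Big)^{1/\alpha},\qquad\lambda=C_0K\tau^{1-\alpha/2}\sqrt{L/n}.$$

Both tunings satisfy
$$N\ge C_2K^2s^2\lambda^2L/\tau^2.\tag{2.3}$$

### 2.4. General Regularity Conditions

**D.1. Sparsity and Identification.** *The conditional distribution function $F(\cdot|x)$ of $y$ is continuous. For every $u\in\mathcal U$, the vector $\beta(u)$ has at most $s$ non-zero entries and $\|\beta(u)\|_1\le2^n$. For some $a>0$, all $u\in\mathcal U$, all $x$ and all $t\ge0$,*
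$$F(x'\beta(u)+t|x)\ge u+a(t\wedge1),\qquad F(x'\beta(u)-t|x)\le u-a(t\wedge1).$$

The density conditions in [2] give these inequalities with $a=(\underline f/2)(1\wedge\underline f/\bar f')$. The bound $2^n$ only initializes the algorithm. No smoothness of $u\mapsto\beta(u)$ is needed.

**D.2. Covariates.** *For some $\kappa>0$, we have $\mathrm E[(x'\delta)^2]\ge\kappa^2\|\delta\|^2$ whenever $\|\delta\|_1\le4\sqrt s\|\delta\|$. For some $K\ge1$, we have $\mathrm E[\|x\|_\infty^2 1\{\|x\|_\infty>K\}]\le n^{-2}$.*

Bounded regressors satisfy the second part with constant $K$. Regressors with sub-Gaussian coordinates satisfy it with $K\asymp\sqrt L$. Higher moments of the projections $x'\delta$ are not otherwise restricted.

The last condition is used only with tuning (b).

**D.3. Tails.** *We have $\mathcal U=\{1/2\}$. Given $x$, the error $\varepsilon=y-x'\beta(1/2)$ is symmetric. For some $\alpha\in(0,2]$, some $A$ and all $\tau\ge1$, we have $\mathrm E[\varepsilon^2\wedge\tau^2|x]\le A\tau^{2-\alpha}$.*

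Finite variance corresponds to $\alpha=2$, and Cauchy errors to $\alpha=1$.

### 2.5. Examples of Simple Sufficient Conditions

**Design 1: Walsh regressors.** Let $\omega$ be uniform on $\mathbb F_2^m$. Put $\chi_c(\omega)=(-1)^{c\cdot\omega}$ and $x=(\chi_c(\omega))_{c\in\mathbb F_2^m}$. These are all the interactions of $m$ binary variables, including the intercept. Condition D.2 holds with $K=\kappa=1$. For a subspace $W$,
$$\sum_{c\in W}\chi_c(\omega)=|W|\,1\{\omega\in W^\perp\}.\tag{2.4}$$
Such spikes are familiar from compressed sensing [3].

**Design 2: Location-scale model with bounded regressors.** This is the second design of [2]. Let $y=x'\beta^o+(x'\gamma^o)\varepsilon$, with $\beta^o,\gamma^o$ sparse and $x'\gamma^o$ bounded above and away from zero. Let $\varepsilon$ be independent of $x$, with a positive continuous density. If $x$ is bounded and the eigenvalues of $\mathrm E[xx']$ are bounded below, then D.1 and D.2 hold on any compact $\mathcal U$, subject to the bound on $\|\beta(u)\|_1$.

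### 2.6. Models of Computation

A statistic has *degree at most $D$* if it is a sum of square-integrable functions, each depending on at most $D$ observations [5]. The functions are otherwise arbitrary. Failure of degree-$D$ tests is the usual evidence against algorithms running in time $e^{D/\mathrm{polylog}}$; see [25].

A *statistical query algorithm* with sample size $n$ adaptively asks for means $\mu=\mathrm E[\phi(y,x)]$ of functions $\phi$ with values in $[0,1]$ [14]. An answer is *valid* if it is within $n^{-1}\vee\sqrt{\mu(1-\mu)/n}$ of $\mu$. The algorithm may be randomized and may compute without limit between queries. A lower bound exhibits valid answers under which it fails.

### 2.7. Overview of Main Results

Suppose that $p$ is a sufficiently large power of $n$, and ignore logarithms. Under D.1–D.3, search depth $N$ yields the error
$$\sqrt{\frac sn}\,\Big(1+\frac{s^2}{nN}\Big)^{1/\alpha-1/2}.\tag{2.5}$$
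For $\alpha<2$ and $nN\ll s^2$, a smaller error would solve a testing problem on which all statistics of degree $N$ fail. The two ends of this tradeoff are as follows.

| Errors | Unlimited time | Polynomial time |
|---|---|---|
| Symmetric, finite variance | $\sqrt{s/n}$ | $\sqrt{s/n}$ |
| Cauchy | $\sqrt{s/n}$ | $\sqrt{s/n}+s^{3/2}/n$ |
| Only D.1, $s\le n^{1/2-\epsilon}$ | $\sqrt{s/n}$ | $\sqrt{s/n}$ |
| Only D.1, $s\ge n^{1/2+\epsilon}$ | $\sqrt{s/n}$ | can exceed any fixed power of $n$ |

The last entry follows by taking $\alpha$ small.

The upper bounds hold for an explicit algorithm, whose tuning uses $s$ and the constants in D.1–D.3. The lower bounds are unconditional theorems about the two models of Section 2.6. They are evidence about general algorithms, not a proof about them.

## 3. Main Results and Main Proofs

### 3.1. The Limit of $\ell_1$-QR

We use Maurey's sampling argument [20] throughout.

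**Lemma 1 (Sparsification).** *Suppose that $\max_i\|x_i\|_\infty\le K$ and $\|\delta\|_1\le r$. For every $k\ge1$ there is $v\in\mathcal V_k(r)$ with $\max_i|x_i'(v-\delta)|\le\eta_k(r)$. Given a probability law on $\{\|x\|_\infty\le K\}$, one can also arrange that $|x'(v-\delta)|>\eta_k(r)$ has probability at most $n^{-2}$.*

As in [2], we take $\ell_1$-QR to be a basic solution of its linear program, so that it has at most $n$ non-zero entries.

**Theorem 1 (Failure of $\ell_1$-QR at Every Penalty Level).** *Consider Design 1 with $n^3\le p\le2n^3$ and independent standard normal errors. Let $s$ be a power of two with $8\sqrt n<s\le n/\log n$. There is an $s$-sparse unit vector $\beta$ such that, with probability tending to one, $\ell_1$-penalized median regression satisfies $\|\widehat\beta-\beta\|\ge c/\log n$ simultaneously for all penalty levels.*

In particular, no data-driven penalty can remove the growth restriction.

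*Proof of Theorem 1.* Let $W$ be a subspace with $s$ elements, and let $\beta$ equal $s^{-1/2}$ on $W$ and zero elsewhere. With probability tending to one, the $\omega_i$ are distinct and at most $2n/s$ of them lie in $W^\perp$.

Write the objective as $\sum_i\rho_{1/2}(y_i-x_i'b)+\Lambda\|b\|_1$. Optimality gives scores $a_i\in[-1/2,1/2]$, with $|a_i|=1/2$ unless observation $i$ is interpolated. The sums $z_c=\sum_ia_i\chi_c(\omega_i)$ satisfy $|z_c|\le\Lambda$, and $z_c=\Lambda$ if $\widehat\beta_c>0$.

Suppose that $\Lambda>\sqrt n/4$. By (2.4), $\sum_{c\in W}z_c\le n$. If $\widehat\beta_c>0$ for more than $3s/4$ of the $c\in W$, this sum would be at least $\Lambda s/2>n$. Hence at least $s/4$ of these coefficients are non-positive, and $\|\widehat\beta-\beta\|\ge1/2$.

Suppose that $\Lambda\le\sqrt n/4$. Parseval's identity gives $\sum_ia_i^2=p^{-1}\sum_cz_c^2\le n/16$. Thus $\delta=\widehat\beta-\beta$ satisfies $x_i'\delta=\varepsilon_i$ for at least $3n/4$ indices.

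Let $k=\lfloor n/(4L)\rfloor$ and define $r$ by $\eta_k(r)=1/20$. If $\|\delta\|_1\le r$, Lemma 1 gives $v\in\mathcal V_k(r)$ with $|x_i'v-\varepsilon_i|\le1/20$ for at least $3n/4$ indices. Such a $v$ exists with probability at most $e^{2kL}2^n(0.04)^{3n/4}\le e^{-n/2}$. Otherwise $\|\delta\|\ge r/\sqrt{n+s}\ge c/\log n$. ∎

### 3.2. Rates of Convergence

In this subsection we assume D.1, D.2 and the growth condition
$$n\ge CK^2sL^3\tag{3.1}$$
for a sufficiently large $C$. It ensures that $N\le n$ in tuning (a) and $\tau^\alpha\le n/L$ in tuning (b).

We need three preliminary results. The first is a version of known restricted eigenvalue bounds [15, 22], proved here for completeness.

**Lemma 2 (Sample Design).** *With probability at least $1-C/n$, we have $\max_i\|x_i\|_\infty\le K$, and $\|\delta\|_{2,n}\ge\kappa\|\delta\|/20$ whenever $\|\delta\|_1\le4\sqrt s\|\delta\|$.*

The second bounds the criterion below using $h_\tau(t)=t^2\wedge\tau|t|$ in place of a quadratic.

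**Lemma 3 (Minoration of the Sample Criterion).** *Use tuning (a), or tuning (b) under D.3. If $C_0$ is large enough, then with probability at least $1-C/n$,*
$$\widehat Q(\beta(u)+\delta)-\widehat Q(\beta(u))\ge\frac a2\,\mathbb E_n[h_\tau(x_i'\delta)]-\frac\lambda2\|\delta\|_1$$
*for all $u\in\mathcal U$ and all $\delta$ with $1/n\le\|\delta\|_1\le2^{n+1}$.*

The third is the step that replaces the condition on $q$.

**Lemma 4 (Validity of the Search).** *If $C_1$ is large enough, the following holds with probability at least $1-C/n$, for all $u$, $b$ and $r$ with $\|b-\beta(u)\|_1\le r$. The system (2.1) has a solution, and for every solution $v$ the vector $\beta(u)$ satisfies (2.2).*

The idea is that a taller spike can be described with fewer regressors. It therefore faces a test with a smaller critical value, which can detect it on fewer observations.

**Theorem 2 (Uniform Bounds on Estimation Error).** *Assume D.1, D.2 and (3.1).*

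*(i) Under tuning (a), with probability at least $1-C/n$,*
$$\sup_{u\in\mathcal U}\|\widetilde\beta(u)-\beta(u)\|\le CK\sqrt{\frac{s\log(p\vee n)}n}.$$
*The running time for each $u$ is $(pn)^{O(1+K^4s^2L^2/n)}$.*

*(ii) Assume also D.3. Under tuning (b), with probability at least $1-C/n$,*
$$\|\widetilde\beta(1/2)-\beta(1/2)\|\le CK\sqrt{\frac{sL}n}\Big(1+\frac{K^4s^2L^2}{nN}\Big)^{1/\alpha-1/2}.$$
*The running time is $(pn)^{O(N)}$.*

Part (i) allows heteroscedastic and asymmetric errors with no moments. In Design 2 it extends the near-oracle rate from $s\lesssim\sqrt{n/L}$ to $s\lesssim n/L^3$. Part (ii) with $N=1$ is a polynomial-time bound. Letting the Huber threshold grow with the sample size is familiar from [23].

*Proof of Theorem 2.* Work on the events of Lemmas 2–4. Fix $u$, and write $\beta=\beta(u)$ and $T$ for its support. We show that a pass with $\|b-\beta\|_1\le r$ and $r\ge C_2s\lambda$ produces an error $\delta=b^+-\beta$ with
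$$\|\delta\|\le r/(8\sqrt s),\qquad\|\delta\|_1\le r/2.\tag{3.2}$$
This is immediate if $\|\delta\|_1<1/n$ and $C_2\ge8$, because $\lambda\ge n^{-1/2}$. So suppose that $\|\delta\|_1\ge1/n$.

By Lemma 4, $\beta$ is feasible in the fitting step. Optimality of $b^+$ and Lemma 3 give
$$\frac a2\mathbb E_n[h_\tau(x_i'\delta)]-\frac\lambda2\|\delta\|_1\le\lambda(\|\delta_T\|_1-\|\delta_{T^c}\|_1).$$
It follows that
$$\|\delta\|_1\le4\|\delta_T\|_1\le4\sqrt s\|\delta\|,\qquad\mathbb E_n[h_\tau(x_i'\delta)]\le3\lambda\sqrt s\|\delta\|/a.\tag{3.3}$$

Put $H=9\eta+2$. Both $b^+$ and $\beta$ satisfy (2.2), so $\mathbb E_n[(|x_i'\delta|-2H)_+^2]\le4\Delta^2$. Moreover, $(|t|\wedge2H)^2\le(1+2H/\tau)h_\tau(t)$ for all $t$. Hence
$$\|\delta\|_{2,n}^2\le2(1+2H/\tau)\,\mathbb E_n[h_\tau(x_i'\delta)]+8\Delta^2 .$$
Combining this with (3.3), Lemma 2 and $\tau\ge1$ yields $\|\delta\|\le C\{(1+\eta/\tau)\lambda\sqrt s+\Delta\}$. Substituting the definitions of $\eta$ and $\Delta$,
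$$\frac{\sqrt s\|\delta\|}r\le C\left\{\frac{s\lambda}r+\frac{Ks\lambda}\tau\sqrt{\frac LN}+K\sqrt{\frac{sL^3}n}\right\},$$
where $C$ does not depend on $C_2$.

The first term in braces is at most $1/C_2$, and by (2.3) the second is at most $C_2^{-1/2}$. Taking $C_2$ and the constant in (3.1) large makes the right side at most $1/8$. With (3.3), this proves (3.2).

By induction, (3.2) holds in every pass. The last pass has $r<2C_2s\lambda$, so $\|\widetilde\beta(u)-\beta\|\le C_2\lambda\sqrt s/4$. Substituting $\lambda$ gives both bounds. The events do not depend on $u$. ∎

### 3.3. Computational Lower Bounds

Fix $\alpha\in(0,2)$ and a symmetric density $f$ with
$$f(t)\asymp(1+|t|)^{-1-\alpha}.\tag{3.4}$$
Student's density with $\alpha$ degrees of freedom is an example. From now on $y=x'\beta+\varepsilon$, with $\varepsilon\sim f$ independent of $x$. The distributional parts of D.1 and D.3 then hold at the median. The density $f$ may be known to the statistician.

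Let $P_\theta$ be laws of one observation, with coefficients $\beta_\theta$, and let $Q$ be a reference law. Suppose that $R_\theta=dP_\theta/dQ-1$ lies in $L^2(Q)$. For independent draws $\theta,\theta'$ from a prior, put $G=\mathrm E_Q[R_\theta R_{\theta'}]$. Let $P$ be the prior mixture of the laws $P_\theta^{\otimes n}$. The following criterion is standard [5, 14].

**Lemma 5 (Correlation Criterion).** *Let $D\ge1$ be an integer.*

*(i) Every statistic $T$ of degree at most $D$ satisfies*
$$(\mathrm E_PT-\mathrm E_QT)^2\le\mathrm{Var}_Q(T)\sum_{d=1}^D\frac{\mathrm E|nG|^d}{d!}.$$

*(ii) For every algorithm making at most $J$ queries, there are valid answers under which its error is at least $\varrho$ with probability at least*
$$1-2J\big(\mathrm E|2nG|^D\big)^{1/2}-\Pr(\|\beta_\theta-\beta_{\theta'}\|<2\varrho)^{1/2}.$$

Our first construction follows the hidden-direction method of [11]. Most of its observations have almost no variance along the hidden direction, as in [6, 16]. Rare observations restore the conditioning of the design, and the tails of $f$ conceal them.

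**Design 3: A hidden spike.** Given an integer $N\ge1$ and a number $M\ge1$, set
$$\nu=N/s,\qquad w=\sqrt{3/\nu},\qquad\zeta=1/(sM),\qquad\gamma=nNM^\alpha/s^2 .$$
Let $Z$ be uniform on $[-w,w]$ with probability $\nu$, and normal with mean zero and variance $\zeta^2$ otherwise. Let $S$ be a uniformly random set of $s$ coordinates, and let $v$ equal $s^{-1/2}$ on $S$ and zero elsewhere. With $g$ an independent standard normal vector, put
$$x=(I-vv')g+Zv,\qquad\beta=bv,\qquad b=M/w=M\sqrt{N/(3s)} .$$

The eigenvalues of $\mathrm E[xx']$ lie in $[1,1+\zeta^2]$. Since $w/\sqrt s\le\sqrt3$, the coordinates are uniformly sub-Gaussian, and D.2 holds with $\kappa=1$ and $K=C\sqrt L$. Under the reference law $Q$, the response keeps its marginal law and $x$ is an independent standard normal vector.

**Lemma 6 (Correlations in Design 3).** *Suppose that $s\le n$ and $\gamma\le1/2$, and let $j=|S\cap S'|$. Then $0\le nG\le n^Ce^{3s/(2N)}$. If $j\le s/2$, then $nG\le C\gamma je^{3j/N}$.*

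**Theorem 3 (Lower Bound on the Tradeoff).** *Consider Design 3 with $p\ge n^4$, $s\le n$ and $n$ sufficiently large. There is $c>0$ for which the following hold.*

*(i) If $\gamma\le c$, every statistic $T$ of degree at most $N$ satisfies*
$$|\mathrm E_PT-\mathrm E_QT|\le Cn^{-1}\sqrt{\mathrm{Var}_Q(T)} .$$
*In particular, whenever $nN\le cs^2$, this holds for a choice of $M$ with*
$$\|\beta\|\asymp\sqrt{\frac sn}\Big(\frac{s^2}{nN}\Big)^{1/\alpha-1/2}.$$

*(ii) If $\gamma N\le c$, then for every algorithm making at most $2^{N-4}$ queries there are valid answers under which its error is at least $\|\beta\|/2$ with probability at least $3/4$.*

Part (i) matches (2.5) at every search depth. Taking $N=\lceil L^2\rceil$ in part (ii) shows that polynomially many queries cannot improve Theorem 2(ii) with $N=1$ by more than logarithmic factors.

**Comment 3.1 (From estimation to testing).** An estimator with $\|\widehat\beta-\beta\|\le\|\beta\|/10$ distinguishes $P$ from $Q$. Indeed, $\widehat v=\widehat\beta/\|\widehat\beta\|$ is then within $1/5$ of $v$. For a fresh observation, $\widehat v'x$ is standard normal under $Q$. Under $P$ it is, with probability $1-\nu\ge1-c$, centred normal with variance at most $1/25+\zeta^2$. Counting the events $|\widehat v'x|\le1/2$ in $O(\log n)$ fresh observations gives a consistent test.

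**Comment 3.2 (The role of $q$).** In Design 3, $\mathrm E|x'\delta|^3\le C\nu^{-1/2}\|\delta\|^3$, and this order is attained at $\delta=v$. Thus $q^2\asymp N/s$, and (1.1) reads $s^2L\lesssim nN$. Theorem 3(i) applies as soon as $nN\ll s^2$. Up to the logarithm, (1.1) is therefore the low-degree threshold for intermediate values of $q$ as well.

*Proof of Theorem 3.* A union bound gives $\Pr(|S\cap S'|\ge j)\le(s^2/p)^j\le n^{-2j}$. Also $N\le\gamma s$. Taking $c$ small, we may assume that $C\gamma\le1$ and $CN\le s/2$, where $C$ is the constant of Lemma 6.

For part (i), note that $G=0$ when $j=0$. For $1\le j\le s/2$, Lemma 6 gives
$$\sum_{d=1}^N\frac{(nG)^d}{d!}\le e^{3j}e^{C\gamma j}\le e^{4j}.$$
For $j>s/2$, an event of probability at most $n^{-s}$, the sum is at most $e\,n^{s/2}e^{3s/2}$. Its expectation is therefore at most
$$\sum_{j\ge1}(e^4/n^2)^j+e\,(e^{3/2}/\sqrt n)^s\le Cn^{-2},$$
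where we used $s\ge\sqrt n$. Lemma 5(i) gives the first claim. The second follows by choosing $M^\alpha=cs^2/(nN)$.

For part (ii), use $j^N\le N^Ne^j$ to obtain
$$\mathrm E(2nG)^N\le(2C\gamma N)^N\sum_{j\ge1}(e^4/n^2)^j+2^N(e^{3/2}/\sqrt n)^s\le4^{-N}$$
for small $c$ and large $n$. Moreover, $\|\beta_S-\beta_{S'}\|<b$ requires $j>s/2$. Lemma 5(ii) with $D=N$ and $\varrho=b/2$ gives probability at least $7/8-n^{-s/2}$. ∎

In Design 3 the law of $x$ depends on the unknown support. Our last result shows that the polynomial-time barrier persists when this law is known and the regressors are bounded by a constant.

**Design 4: A known orthonormal design.** Let $D=\lceil\log_2n\rceil$ and $m=4D$. Let $\omega$ be uniform on $\mathbb F_2^m$, and let $z$ be independent and uniform on $[-\sqrt3,\sqrt3]^m$. The regressors are the $p=m2^m$ products $\chi_c(\omega)z_l$. Then $\mathrm E[xx']=I$ and $\|x\|_\infty\le\sqrt3$.

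**Theorem 4 (Lower Bound for a Known Design).** *Consider Design 4 with $m^2\sqrt n\le s\le n$ and $n$ sufficiently large. For every algorithm making at most $n^{c\log\log n}$ queries, there are an $s$-sparse $\beta$ and valid answers such that, with probability at least $3/4$,*
$$\|\widehat\beta-\beta\|\ge\frac1{2m^{4/\alpha}}\sqrt{\frac sn}\Big(\frac{s^2}n\Big)^{1/\alpha-1/2}.$$

*Proof of Theorem 4.* Let $k$ be the largest integer with $m2^k\le s$, so that $1\le k\le D$. Define $M\ge1$ by $M^\alpha=s^2/(nm^4)$. Draw a uniformly random $k$-dimensional subspace $W$ and, independently, $\vartheta$ uniform on $[1,2]^m$. Put
$$\beta_{c,l}=\frac{M\vartheta_l}{m2^k}\,1\{c\in W\}.$$
By (2.4), $x'\beta=t\,1\{\omega\in W^\perp\}$, where $t=(M/m)\sum_l\vartheta_lz_l$ satisfies $|t|\le4M$.

Let $Q$ be the model with $\beta=0$, and mark a second draw from the prior by tildes. Then
$$G=\frac{|W\cap\widetilde W|}{4^k}\,\mathrm E_z\left[\int\frac{f(y-t)f(y-\tilde t)}{f(y)}\,dy-1\right].$$
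By (3.4), the integral over $|y|>8M$ is at most $C$. The integral over $|y|\le8M$ is at most $CM^{1+\alpha}(f*f)(t-\tilde t)$. The variable $t-\tilde t$ has density at most $m/(M\|\vartheta-\tilde\vartheta\|_\infty)$, and $f*f$ integrates to one. Since $2^k>s/(2m)$,
$$|G|\le\frac{Cm^3M^\alpha}{s^2}\,\frac{|W\cap\widetilde W|}{\|\vartheta-\tilde\vartheta\|_\infty}.$$

Counting linearly independent $j$-tuples gives $\Pr(\dim(W\cap\widetilde W)\ge j)\le2^{j(2k-m)}\le2^{-2jD}$. Hence $\mathrm E|W\cap\widetilde W|^D\le2$. Next, $\Pr(\|\vartheta-\tilde\vartheta\|_\infty\le r)\le(2r)^m$, so $\mathrm E\|\vartheta-\tilde\vartheta\|_\infty^{-D}\le2^{D+1}$. Therefore
$$\mathrm E|2nG|^D\le4(C/m)^D.$$

If $W\cap\widetilde W=\{0\}$, which fails with probability at most $n^{-2}$, then $\|\beta-\tilde\beta\|\ge M/\sqrt s$. Lemma 5(ii) with $\varrho=M/(2\sqrt s)$ proves the claim on average over the prior, and hence for some $\beta$. ∎

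## Appendix A: Proofs of Lemmas 1–4 (used in Theorems 1 and 2)

*Proof of Lemma 1.* Draw $r\,\mathrm{sign}(\delta_j)e_j$ with probability $|\delta_j|/r$, and zero with the remaining probability. Let $v$ be the average of $k$ independent draws. For fixed $x$ with $\|x\|_\infty\le K$, Hoeffding's inequality gives $\Pr(|x'(v-\delta)|>\eta_k(r))\le2n^{-4}$. By a union bound and Markov's inequality, one of the two requirements fails with probability at most $2n^{-3}+2n^{-2}<1$. ∎

*Proof of Lemma 2.* By D.2, $\max_i\|x_i\|_\infty\le K$ with probability at least $1-1/n$. We may therefore replace $x$ by $x1\{\|x\|_\infty\le K\}$. Let $\|\delta\|=1$ and $\|\delta\|_1\le r:=4\sqrt s$. After this replacement, $\mathrm E(x'\delta)^2\ge\kappa^2-16s/n^2\ge\kappa^2/2$.

Let $h$ range over the numbers $2^l\kappa/2$, $l\ge0$, that are smaller than $Kr$. There are at most $C\log n$ of them. Put $k_h=\lceil128K^2r^2\log n/h^2\rceil$, so that $\eta_{k_h}(r)\le h/4$.

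For a fixed event $B$, Chernoff's bound gives $\Pr(B)\le2\mathbb E_n[1_B]+8t/n$ with probability at least $1-e^{-t}$. Apply this with $t=5k_hL$ to the events $\{|x'v|>3h/4\}$, for all $h$ and all $v\in\mathcal V_{k_h}(r)$. The total failure probability is at most $C/n$. Choosing $v$ by Lemma 1, we obtain, for every $\delta$ as above,
$$\Pr(|x'\delta|>h)\le2\,\mathbb E_n[1\{|x_i'\delta|>h/2\}]+Ck_hL/n.$$

For $|t|\le Kr$ we have $t^2\le\kappa^2/4+4\sum_hh^21\{|t|>h\}$ and $\sum_hh^21\{|t|>h/2\}\le6t^2$. It follows that
$$\kappa^2/2\le\kappa^2/4+48\|\delta\|_{2,n}^2+CK^2sL^3/n.$$
By (3.1) the last term is at most $\kappa^2/8$, which proves the lemma. ∎

In the next two proofs we condition on regressors with $\max_i\|x_i\|_\infty\le K$. The variables $U_i=F(y_i|x_i)$ are then i.i.d. uniform. By D.1, $u\in[a,1-a]$ for every $u\in\mathcal U$, and for all $t\ge0$,
$$\begin{aligned}U_i<u+a(t\wedge1)&\implies y_i<x_i'\beta(u)+t,\\ y_i\le x_i'\beta(u)-t&\implies U_i\le u-a(t\wedge1).\end{aligned}\tag{A.1}$$

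*Proof of Lemma 3.* **Step 1 (A maximal inequality).** Let $\varphi_i$ be independent random functions with $\varphi_i(0)=0$. Suppose that $\varphi_i$ is $m_i$-Lipschitz, with $m_i\le\bar m$ and $\mathrm Em_i^2\le\sigma^2$. Put
$$V=\sup_{\|\delta\|_1\le r}\Big|\sum_i\{\varphi_i(x_i'\delta)-\mathrm E\varphi_i(x_i'\delta)\}\Big|.$$
Let $\xi_i$ be independent random signs. The contraction inequality [18, Theorem 4.12] states that
$$\mathrm E\,\Phi\Big(\tfrac12\sup_{t\in\mathcal T}\Big|\sum_i\xi_i\psi_i(t_i)\Big|\Big)\le\mathrm E\,\Phi\Big(\sup_{t\in\mathcal T}\Big|\sum_i\xi_it_i\Big|\Big)$$
for bounded $\mathcal T\subset\mathbb R^n$, convex increasing $\Phi\ge0$, and contractions $\psi_i$ vanishing at zero. Apply it after symmetrization, with $t_i=m_ix_i'\delta$. For $0\le\theta\le1/\bar m$ this gives
$$\mathrm Ee^{\theta V/(4Kr)}\le\mathrm E\exp\Big(\frac\theta K\max_j\Big|\sum_i\xi_im_ix_{ij}\Big|\Big)\le2p\prod_i\mathrm E\cosh(\theta m_i)\le2pe^{n\theta^2\sigma^2}.$$
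Choose $\theta=\sqrt{t/(n\sigma^2)}\wedge\bar m^{-1}$. By Markov's inequality, with probability at least $1-2pe^{-t}$,
$$V/n\le8Kr\big(\sigma\sqrt{t/n}+\bar mt/n\big).\tag{A.2}$$
We use (A.2) with $t=6L$ and the at most $3n$ dyadic radii $r\in[1/n,2^{n+1}]$. For each $\delta$ in the lemma, one of these radii lies between $\|\delta\|_1$ and $2\|\delta\|_1$.

**Step 2 (Check loss).** Suppose that $u\in[l/n,(l+1)/n]$, with $l\in\{0,\dots,n-1\}$. For $z\ge0$, define
$$\begin{aligned}\varphi_i(z)&=\int_0^z\Big(1\{U_i<\tfrac ln+a(t\wedge1)\}-\tfrac{l+1}n\Big)dt,\\ \varphi_i(-z)&=\int_0^z\Big(\tfrac ln-1\{U_i\le\tfrac{l+1}n-a(t\wedge1)\}\Big)dt.\end{aligned}$$
We have $\rho_u(e-z)-\rho_u(e)=\int_0^z(1\{e\le t\}-u)\,dt$. By (A.1), the increment of the $i$-th loss is therefore at least $\varphi_i(x_i'\delta)$.

The function $\varphi_i$ is 1-Lipschitz and depends on $u$ only through $l$. Its mean satisfies $\mathrm E\varphi_i(z)\ge(a/2)h_1(z)-|z|/n$. Apply (A.2) with $\sigma=\bar m=1$ and a union bound over $l$ and $r$. Since $|x_i'\delta|\le K\|\delta\|_1$, the claim follows.

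**Step 3 (Huber loss).** By convexity and the form of $\ell_\tau'$,
$$\ell_\tau(\varepsilon_i-z)-\ell_\tau(\varepsilon_i)\ge-\ell_\tau'(\varepsilon_i)z+1\{|\varepsilon_i|\le\tau/2\}\,\ell_{\tau/2}(z).$$
Write the right side as $\ell_{\tau/2}(z)+\varphi_i(z)$, where
$$\varphi_i(z)=-\ell_\tau'(\varepsilon_i)z-1\{|\varepsilon_i|>\tau/2\}\,\ell_{\tau/2}(z).$$
By symmetry, $\mathrm E\ell_\tau'(\varepsilon_i)=0$. By D.1 and $\tau\ge2$, $\Pr(|\varepsilon_i|\le\tau/2)\ge2a$. Also $\ell_{\tau/2}\ge h_\tau/4$. Hence the right side has mean at least $(a/2)h_\tau(z)$.

The function $\varphi_i$ has Lipschitz constant at most $2(|\varepsilon_i|\wedge\tau)$. Apply (A.2) with $\bar m=2\tau$ and $\sigma^2=4A\tau^{2-\alpha}$. Since $\tau^\alpha\le n/L$, the deviation is at most $CK\tau^{1-\alpha/2}\sqrt{L/n}\,\|\delta\|_1$. ∎

*Proof of Lemma 4.* **Step 1 (A pivotal event).** The Dvoretzky–Kiefer–Wolfowitz inequality [19] states that, for a fixed index set $I$,
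$$\Pr\Big(\sup_{t\in[0,1]}\big|\#\{i\in I:U_i\le t\}-t|I|\big|>z\sqrt{|I|}\Big)\le2e^{-2z^2}.$$
We have $|\mathcal I_k|\le(n+1)e^{2kL}\le e^{4kL}$. Hence, with probability at least $1-C/n$,
$$\big|\#\{i\in I:U_i\le t\}-t|I|\big|\le2\sqrt{kL|I|}\quad\text{for all }k\ge1,\ I\in\mathcal I_k,\ t\in[0,1].\tag{A.3}$$
By taking left limits, the same bound holds with $U_i<t$. We work on this event.

**Step 2 (Existence).** By Lemma 1, some $v^*\in\mathcal V_N(r)$ satisfies $|x_i'(b+v^*-\beta(u))|\le\eta$ for all $i$. By (A.1) with $t=0$ and (A.3), this $v^*$ solves (2.1).

**Step 3 (Level sets).** Let $v$ be any solution and put $g_i=x_i'(v^*-v)$, so that $|g_i|\le2Kr$. Suppose that $I\in\mathcal I_k$ and $g_i>2\eta+1$ for all $i\in I$. On $I$ we have $x_i'(b+v)+\eta<x_i'\beta(u)-1$. The first line of (2.1), together with (A.1) and (A.3), gives
$$u|I|-2\sqrt{kL|I|}\le(u-a)|I|+2\sqrt{kL|I|}.$$
Thus $|I|\le16kL/a^2$. The second line of (2.1) gives the same bound if $g_i<-2\eta-1$ on $I$.

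Put $h_0=8\eta+2$. For $h_0\le h\le2Kr$, let $k=\lceil512K^2r^2\log n/h^2\rceil$. Then $k\le N$, because $h\ge8\eta$. Since $\|v^*-v\|_1\le2r$, Lemma 1 gives $w\in\mathcal V_k(2r)$ with $|x_i'w-g_i|\le h/4$ for all $i$.

The set $I=\{i:x_i'w>3h/4\}$ belongs to $\mathcal I_k$ and contains $\{i:g_i>h\}$. On it, $g_i>h/2\ge2\eta+1$. Treating $-g$ in the same way, we conclude that
$$\#\{i:|g_i|>h\}\le32kL/a^2\le CK^2r^2L^2/h^2.$$

**Step 4 (Integration).** Since $2Kr/h_0\le\sqrt N\le\sqrt n$,
$$\sum_i(|g_i|-h_0)_+^2\le\int_{h_0}^{h_0\vee2Kr}2h\,\#\{i:|g_i|>h\}\,dh\le CK^2r^2L^3.$$
Finally, $|x_i'(\beta(u)-b-v)|\le|g_i|+\eta$. Hence $\beta(u)$ satisfies (2.2). ∎

## Appendix B: Proofs of Lemmas 5–6 (used in Theorems 3 and 4)

*Proof of Lemma 5.* **Part (i).** The likelihood ratio of $P$ to $Q^{\otimes n}$ is
$$\sum_{I\subset\{1,\dots,n\}}\mathrm E_\theta\prod_{i\in I}R_\theta(y_i,x_i).$$
The summands are orthogonal under $Q^{\otimes n}$, and the one indexed by $I$ has squared norm $\mathrm EG^{|I|}$. Those with $|I|>D$ are orthogonal to $T$. The claim follows from the Cauchy–Schwarz inequality and $\binom nd\le n^d/d!$.

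**Part (ii).** Fix a query $\phi$, with means $\mu_\theta$ under $P_\theta$ and $\mu$ under $Q$. Suppose that $\mu$ is an invalid answer under $P_\theta$, and put $t=|\mu_\theta-\mu|$. Then $t>1/n$ and $nt^2>\mu_\theta(1-\mu_\theta)$, so
$$0<\mathrm{Var}_Q(\phi)\le\mu(1-\mu)\le\mu_\theta(1-\mu_\theta)+t\le2nt^2.$$

Let $B$ be the set of such $\theta$ with $\mu_\theta>\mu$, and let $\pi$ be its prior mass. Since $\mu_\theta-\mu=\mathrm E_Q[(\phi-\mu)R_\theta]$, the Cauchy–Schwarz and Hölder inequalities give
$$\frac{\pi^2}{2n}\le\mathrm E[1_B(\theta)1_B(\theta')G]\le\pi^{2-2/D}(\mathrm E|G|^D)^{1/D}.$$
Thus $\pi\le(\mathrm E|2nG|^D)^{1/2}$. The case $\mu_\theta<\mu$ is identical.

Answer each query by its mean under $Q$ when that is valid, and by its true mean otherwise. Fix the algorithm's internal randomness. The answers under $Q$ determine one sequence of queries and one output. Outside a set of prior mass $2J(\mathrm E|2nG|^D)^{1/2}$, the actual run produces that same output. Any two coefficient vectors at distance less than $\varrho$ from it are at distance less than $2\varrho$ from each other. This bounds their prior mass by the last term in the statement. ∎

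*Proof of Lemma 6.* The hypotheses give $\nu\le1/2$, $\zeta\le1/2$, $b\zeta\le1$ and $M\le n^{1/\alpha}$.

**Step 1 (The response conceals the spike).** Let $B$ be the event that $Z$ is drawn from its uniform component, and let $f_Y$ be the density of $y=bZ+\varepsilon$. The normal component and (3.4) give $f_Y\ge cf$.

Given $B$, the variable $bZ$ is uniform on $[-M,M]$. The conditional density of $y$ is then at most $1/(2M)$ everywhere, and at most $Cf(y)$ for $|y|>2M$. Since $f(y)\ge cM^{-1-\alpha}$ for $|y|\le2M$,
$$\Pr(B|y)\le C\nu M^\alpha.\tag{B.1}$$

**Step 2 (A crude bound).** Let $f_Z$ be the density of $Z$ and $\phi_0$ the standard normal density. With $z=v'x$,
$$\frac{dP_S}{dQ}=\frac{f_Z(z)f(y-bz)}{\phi_0(z)f_Y(y)}\le C\big(\zeta^{-1}+e^{w^2/2}\big)(1+|bz|)^{1+\alpha}.$$
Taking expectations under $P_S$ shows that
$$n\,\mathrm E_QR_S^2\le CnsM^{2+\alpha}e^{w^2/2}\le n^Ce^{3s/(2N)}.$$
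By the Cauchy–Schwarz inequality, the same bound holds for $nG$.

**Step 3 (Small overlaps).** Let $H_k$ be the orthonormal Hermite polynomials, and put $\rho=j/s$. Given $y$, the $k$-th Hermite coefficient of $dP_S/dQ$ in $z$ is $\mathrm E[H_k(Z)|y]$. Under $Q$, the projections of $x$ on the two hidden directions have correlation $\rho$. Therefore
$$G=\sum_{k\ge1}\rho^k\,\mathrm E\big[(\mathrm E[H_k(Z)|y])^2\big]\ge0 .$$
Split $H_k(Z)$ over $B^c$ and $B$. The conditional Cauchy–Schwarz inequality and (B.1) give
$$\mathrm E\big[(\mathrm E[H_k(Z)|y])^2\big]\le2\,\mathrm E[H_k(Z)^2|B^c]+C\nu^2M^\alpha\,\mathrm E[H_k(Z)^2|B].$$
For $\rho\le1/2$, Mehler's formula gives
$$\sum_{k\ge1}\rho^kH_k(z)^2=\frac{e^{\rho z^2/(1+\rho)}}{\sqrt{1-\rho^2}}-1\le(\rho^2+\rho z^2)e^{\rho z^2}.$$

Given $B^c$, the right side evaluated at $Z$ has mean at most $C(\rho^2+\rho\zeta^2)\le Cj^2/s^2$. Given $B$, it is at most $2\rho w^2e^{\rho w^2}=6(j/N)e^{3j/N}$. Hence
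$$G\le\frac C{s^2}\Big(j^2+NM^\alpha je^{3j/N}\Big)\le\frac{CNM^\alpha}{s^2}\,je^{3j/N},$$
where the last step uses $j\le Ne^{j/N}$. ∎
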